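\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\Tsame}{{\rm T}_{\rm same}}
\newcommand{\Tworst}{{\rm T}_{\rm worst}}
\newcommand{\Tstat}{{\rm T}_{\rm stat}}
\newcommand{\Tcov}{{\rm T}_{\rm cov}}
\newcommand{\step}[1]{\par\medskip\noindent{\sf #1}}

\begin{document}
\title{Starting points and cover times for independent Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $k\geq 1$. We show that the expected time for $k$ independent copies of a finite irreducible Markov chain to cover the state space, from arbitrary starting points, is at most a universal constant times the expected time they need from the worst common starting point. The constant cannot be taken equal to $1$, even for simple random walk on a graph. This settles a problem of Efremenko and Reingold. We also prove conjectures of Hermon and Sousi on covering by stationary copies. Our main tool is a random set, drawn from a nested family, which turns an inequality between the probabilities of hitting single states into the same inequality between the probabilities of visiting all states of a set.
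\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the time that several independent random walks take to visit every point of a finite space. The subject goes back to work on time-space trade-offs \cite{BKRU}, and it was developed systematically in \cite{Alon,ER,ES,HS,RSS}. A recurring experience in these papers is that the time to hit one given point is tractable, because the probability of missing the point is a product over the walks, whereas the time to hit all points is much harder. We give a way of passing from the first problem to the second without the logarithmic loss of a union bound, and we use it to answer open questions about starting points.

We begin with notation. Throughout, $P$ is an irreducible transition matrix on a finite set $E$ with $|E|\geq 2$, and $\pi$ is its stationary distribution. Time is discrete. We do not assume aperiodicity, and we assume reversibility only where we say so. A {\em walk} is a trajectory $\{X_s\}_{s\geq 0}$ of the chain. Its law is $\PP_x$ or $\PP_\mu$ when it starts from a state $x$ or from a distribution $\mu$. For $A\subset E$ and integers $a\leq b$ we write
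$$H_A\equiv\inf\{s\geq 0: X_s\in A\},\qquad H_x\equiv H_{\{x\}},\qquad X[a,b]\equiv\{X_s: a\leq s\leq b\}.$$
The cover time of $k$ independent walks $X^1,\dots,X^k$ is
$$\tau_k\equiv\inf\{s\geq 0: X^1[0,s]\cup\dots\cup X^k[0,s]=E\}.$$
Three ways of starting the walks appear in the literature:
\begin{align*}
\Tsame(k)&\equiv\max_{v\in E}\EE_{v,\dots,v}[\tau_k],\\
\Tworst(k)&\equiv\max_{z_1,\dots,z_k\in E}\EE_{z_1,\dots,z_k}[\tau_k],\\
\Tstat(k)&\equiv\EE_{\pi,\dots,\pi}[\tau_k].
\end{align*}
In the last line the starting points are independent. The usual cover time is $\Tcov(P)\equiv\Tsame(1)$.

One may also fix the length of the walks and count them. We let $N_\mu(t,S)\in[0,+\infty]$ be the expected number of independent copies of $X[0,t]$ under $\PP_\mu$ that have to be drawn until their union contains $S$. We abbreviate $N_\mu(t)\equiv N_\mu(t,E)$, and write $N_v$ when $\mu=\delta_v$.

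\step{Results for worst-case starting points.} Alon et al.\ \cite{Alon} and Els\"asser and Sauerwald \cite{ES} work with $\Tsame$, while the worst-case results in \cite{HS,RSS} concern $\Tworst$. When there is a single target, the distinction disappears.

\begin{theorem}[Efremenko and Reingold, \cite{ER}]\label{thm:ER}
Fix a vertex $x$ of a finite connected graph. The expected time until one of $k$ independent simple random walks hits $x$ is maximized by a choice of starting points that are all equal.
\end{theorem}

Efremenko and Reingold asked whether this remains true for covering, that is, whether $\Tworst(k)=\Tsame(k)$ for every graph. The product formula for missing a point, together with a union bound, gives $\Tworst(k)=O(\log|E|)\,\Tsame(k)$. We prove that the answer is no as an identity, and yes up to a universal factor.

\begin{theorem}\label{thm:worst}
For every irreducible chain and every $k\geq 1$,
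$$\Tsame(k)\leq\Tworst(k)\leq 2^{38}\,\Tsame(k).$$
There are a finite connected simple graph and a value of $k$ for which simple random walk has $\Tworst(k)>\Tsame(k)$.
\end{theorem}

We have not tried to optimize the constant. Since $\Tstat(k)\leq\Tworst(k)$, the theorem also shows that every lower bound for stationary starting points is, up to a constant, a lower bound for $\Tsame(k)$.

\step{Results for stationary starting points.} Here the general result is that $k$ reversible walks are at least a constant times $k$ faster than one.

\begin{theorem}[Hermon and Sousi, \cite{HS}]\label{thm:HS}
There is a universal constant $C$ such that $\Tstat(k)\leq C\lceil\Tcov(P)/k\rceil$ for all irreducible reversible $P$ and all $k\geq 1$.
\end{theorem}

Hermon and Sousi conjectured that one may compare $k$ walks in this way with any smaller number of walks. They made a parallel conjecture about
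$$W(\ell)\equiv\ell\,N_\pi(\ell-1)\qquad(\ell\geq 1),$$
the total work needed to cover $E$ by stationary walks with $\ell$ positions each. We prove both statements in Section~\ref{sec:stat}.

\begin{theorem}\label{thm:monotone}
There is a universal constant $C$ such that, for every irreducible reversible chain and all integers $1\leq j\leq k$ and $1\leq\ell'\leq\ell$,
$$\Tstat(k)\leq C\left\lceil\frac{j}{k}\,\Tstat(j)\right\rceil\qquad\mbox{and}\qquad W(\ell')\leq C\,W(\ell).$$
\end{theorem}

Their second conjecture has two more parts. One of them compares walks of fixed length with walks of geometric length, through the chain
$$K_p(x,y)\equiv p\,\pi(y)+(1-p)\,P(x,y)\qquad(0<p\leq 1).$$
Both parts were conjectured for reversible chains, but reversibility turns out to be unnecessary.

\begin{theorem}\label{thm:length}
For every irreducible chain and all integers $\ell,k\geq 1$,
$$\frac16\leq\frac{W(\ell)}{\ell+\Tcov(K_{1/\ell})}\leq 80\qquad\mbox{and}\qquad N_\pi(\lceil\Tstat(k)\rceil)\leq 160\,k.$$
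\end{theorem}

\begin{remark}
The summand $\ell$ in the denominator does not appear in \cite{HS}. It matters only when $\ell>\Tcov(K_{1/\ell})$, and it cannot be dropped, since $W(\ell)\geq\ell$ while $\Tcov(K_{1/\ell})\to\Tcov(P)$ as $\ell\to\infty$.
\end{remark}

\subsection{Discussion of the results}\label{sec:discussion}

Theorem~\ref{thm:worst} is not a general fact about unions of independent random sets. Take the ground set $\{0,1\}^d$, and let source $i$ produce one of the half-cubes $\{x_i=0\}$ and $\{x_i=1\}$ uniformly at random. Any single source covers the cube after three samples on average, yet one sample from each of the $d$ sources never covers it. For Markov chains this kind of behavior is ruled out by the next proposition. It says that initial distributions may be compared one target at a time, at the price of running the walks a little longer.

\begin{proposition}\label{prop:compare}
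Let $\mu,\mu'$ be distributions on $E$, let $t,T\geq 0$ be integers, and let $\lambda>0$ and $S\subset E$. If $\PP_\mu(H_x\leq T)\geq\lambda\,\PP_{\mu'}(H_x\leq 2t)$ for all $x\in S$, then
$$N_\mu(T+t,S)\leq\frac{N_{\mu'}(t,S)}{\lambda}.$$
\end{proposition}

Reversibility cannot be removed from Theorem~\ref{thm:monotone}. For the deterministic rotation of a cycle with $n$ states, $W(n)=n$ while $W(1)\sim n\log n$. Likewise $\Tstat(1)=n-1$, while $\Tstat(n)$ is the expected length of the longest initially empty arc, which has order $\log n$.

In our example for the second part of Theorem~\ref{thm:worst}, the two cover times are very close. This leaves a wide gap.

\begin{question}
What is the supremum of $\Tworst(k)/\Tsame(k)$ over all chains and all $k$?
\end{question}

\subsection{Steps of the proof}

The central step is Lemma~\ref{lem:set} in Section~\ref{sec:set}. It is based on a construction of Oliveira \cite[Lemma 1]{Oliveira}, who builds a random set $A$, with values in a decreasing family $A_1\supset A_2\supset\cdots$, such that $X_{H_A}$ has law $\pi$. That stopping rule had been outlined by Lov\'asz and Winkler \cite{LW}, and the general principle that a domination of potentials yields a stopping time is due to Rost \cite{Rost}. We keep Oliveira's induction and change its input. The target is now the entrance law of a second walk. In place of a single stop, our walk makes repeated attempts to cover a given set, each starting in $A$ before a deadline. Because the sets are nested, the construction can fail only if some state lies in all of them, and the hitting probability of that state then gives a contradiction.

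Section~\ref{sec:count} passes from one walk to many by a double counting argument, which is a relative of Matthews' method \cite{Matthews}. This proves Proposition~\ref{prop:compare}. In Section~\ref{sec:worst} we prove the inequality in Theorem~\ref{thm:worst}, by comparing the given walks with walks started from a random point of their own trajectories.

Section~\ref{sec:stat} treats stationary walks. It combines the double counting with a gluing of short walks into a long one; a simpler gluing was used in \cite{Alon}. Chains with resets were applied to multiple walks in \cite{HS,RSS}. Hermon and Sousi proposed to deduce the monotonicity of $W$ from a comparison of the chains $K_p$, and we follow their plan for that step. The step relies on the theorem of Ding, Lee and Peres \cite{DLP}, which we use nowhere else. The Appendix contains the example for Theorem~\ref{thm:worst}.

\section{A special random set}\label{sec:set}

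The following lemma upgrades a comparison for single states to a comparison for whole sets.

\begin{lemma}\label{lem:set}
Let $\mu,\mu'$ be distributions on $E$, let $t,T\geq 0$ be integers, and let $\lambda>0$ and $\emptyset\neq U\subset E$. Assume that
\begin{equation}\label{eq:onepoint}
\PP_\mu(H_x\leq T)\geq\lambda\,\PP_{\mu'}(H_x\leq 2t)\quad\mbox{for all }x\in U.
\end{equation}
Then
$$\PP_\mu(U\subset X[0,T+t])\geq\lambda\,\PP_{\mu'}(U\subset X[0,t]).$$
\end{lemma}

\begin{remark}
We will need the lemma with $\lambda$ much larger than $1$. The target measure $\nu$ below may then have mass larger than $1$, so no single stopping time can produce it. This is the reason for allowing repeated attempts.
\end{remark}

\begin{proof}
To each $A\subset U$ we attach a strategy for covering $U$. We then choose $A$ at random, so that the attempts made by the strategy start from each state with a prescribed frequency.

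\step{Notation.} For $y\in U$ put $c(y)\equiv\PP_y(U\subset X[0,t])$, and define
$$\nu(y)\equiv\lambda\,\PP_{\mu'}(H_U\leq t,\ X_{H_U}=y).$$
The strong Markov property at $H_U$ gives
\begin{align}
\sum_{y\in U}\nu(y)\,c(y)&\geq\lambda\,\PP_{\mu'}(U\subset X[0,t]),\label{eq:nu1}\\
\sum_{y\in U}\nu(y)\,\PP_y(H_a\leq t)&\leq\lambda\,\PP_{\mu'}(H_a\leq 2t)\qquad(a\in U).\label{eq:nu2}
\end{align}

Given $\emptyset\neq A\subset U$, define stopping times
$$\sigma_1\equiv H_A,\qquad\sigma_{j+1}\equiv\inf\{s>\sigma_j+t: X_s\in A\}.$$
We say that {\em attempt $j$ is made} if $\sigma_j\leq T$ and $U\not\subset X[\sigma_i,\sigma_i+t]$ for all $i<j$. This event is determined by the walk up to time $\sigma_j$. An attempt that is made {\em succeeds} if $U\subset X[\sigma_j,\sigma_j+t]$. Set
$$\rho_A(y)\equiv\sum_{j\geq 1}\PP_\mu(\mbox{attempt $j$ is made and }X_{\sigma_j}=y).$$
At most $T+1$ attempts are made, so $\rho_A$ is a finite measure. It is supported in $A$.

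\step{Two properties of $\rho_A$.} At most one attempt succeeds, and a successful attempt is over by time $T+t$. Hence the strong Markov property at the times $\sigma_j$ gives
\begin{equation}\label{eq:rho1}
\sum_{y\in U}\rho_A(y)\,c(y)\leq\PP_\mu(U\subset X[0,T+t]).
\end{equation}

Now let $a\in A$ and suppose that $H_a\leq T$. Since $\sigma_1\leq H_a$, there is a largest $j$ with $\sigma_j\leq H_a$. We have $H_a\leq\sigma_j+t$, for otherwise $\sigma_{j+1}\leq H_a$. The intervals $[\sigma_i,\sigma_i+t]$ with $i<j$ end before $H_a$, so the walk does not cover $U$ during any of them. Thus attempt $j$ is made, and $a\in X[\sigma_j,\sigma_j+t]$. Summing over $j$, we obtain
\begin{equation}\label{eq:rho2}
\PP_\mu(H_a\leq T)\leq\sum_{y\in U}\rho_A(y)\,\PP_y(H_a\leq t)\quad\mbox{for all }a\in A.
\end{equation}

\step{Inductive construction of the sets.} Let $\nu_0\equiv\nu$. Suppose that $i\geq 0$ and that we have chosen sets $A_1,\dots,A_i$ and weights $p_1,\dots,p_i\geq 0$ such that
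$$p_1+\dots+p_i\leq 1\qquad\mbox{and}\qquad\nu_i\equiv\nu-\sum_{j=1}^ip_j\,\rho_{A_j}\geq 0.$$
If $\nu_i=0$, or if the weights add up to $1$, we stop. Otherwise we let $A_{i+1}$ be the support of $\nu_i$, and we let $p_{i+1}$ be the largest $p\in[0,1-p_1-\dots-p_i]$ with $p\,\rho_{A_{i+1}}\leq\nu_i$.

Recall that $\rho_{A_{i+1}}$ is supported in $A_{i+1}$. By maximality, either the weights now add up to $1$, or $\nu_{i+1}$ vanishes at some point of $A_{i+1}$. The procedure therefore stops after $r\leq|U|$ steps. The measures $\nu_i$ decrease, so $A_1\supset\dots\supset A_r$. The random set of our informal description equals $A_i$ with probability $p_i$, and is empty with the remaining probability.

\step{Analysis of the construction.} We claim that $\nu_r=0$. Suppose instead that $\nu_r(a)>0$ for some $a\in U$. Then $p_1+\dots+p_r=1$, and $a$ belongs to every $A_i$. We may thus average \eqref{eq:rho2} with the weights $p_i$. Since $\PP_a(H_a\leq t)=1$, this and \eqref{eq:nu2} give
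\begin{align*}
\PP_\mu(H_a\leq T)&\leq\sum_{y\in U}(\nu(y)-\nu_r(y))\,\PP_y(H_a\leq t)\\
&\leq\lambda\,\PP_{\mu'}(H_a\leq 2t)-\nu_r(a),
\end{align*}
which contradicts \eqref{eq:onepoint}.

We have shown that $\nu=\sum_ip_i\,\rho_{A_i}$ with $\sum_ip_i\leq 1$. By \eqref{eq:nu1} and \eqref{eq:rho1},
$$\lambda\,\PP_{\mu'}(U\subset X[0,t])\leq\sum_{i=1}^rp_i\sum_{y\in U}\rho_{A_i}(y)\,c(y)\leq\PP_\mu(U\subset X[0,T+t]).$$
\end{proof}

\section{From one walk to many}\label{sec:count}

The lemma in this section concerns arbitrary random subsets of $E$. Let $R$ be such a set, and write
$$q(U)\equiv\PP(U\subset R)\quad(U\neq\emptyset),\qquad q(\emptyset)\equiv 0.$$
Let $N_R(S)$ be the expected number of independent copies of $R$ needed to cover $S$. Let $n_0$ be a positive integer or $+\infty$, and let $B_1,B_2,\dots$ be a sequence of $n_0$ random sets, adapted to a filtration $\{\sF_n\}_{n\geq 0}$. These sets need not be independent. For $U\subset E$ we write
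$$U_n\equiv U\setminus(B_1\cup\dots\cup B_n),\qquad U_0\equiv U.$$

\begin{lemma}\label{lem:count}
Let $S\subset E$ and $0<b<+\infty$, and assume that
\begin{equation}\label{eq:budget}
\sum_{0\leq n<n_0}\EE[q(U_n)]\leq b\quad\mbox{for all }U\subset S.
\end{equation}
Then
$$\sum_{0\leq n<n_0}\PP(S_n\neq\emptyset)\leq b\,N_R(S).$$
Moreover, \eqref{eq:budget} holds with $b=1/\lambda$ if $\lambda>0$ and
\begin{equation}\label{eq:onestep}
\PP(U\subset B_{n+1}\mid\sF_n)\geq\lambda\,q(U)\quad\mbox{for all }U\subset S\mbox{ and }0\leq n<n_0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $N_R(S)<+\infty$. Let $R_1,R_2,\dots$ be independent copies of $R$, independent of the sets $B_n$, and put $S^m\equiv S\setminus(R_1\cup\dots\cup R_m)$. Almost surely $S^m$ is empty for large $m$. So if $S_n\neq\emptyset$, there is exactly one $m\geq 0$ with $\emptyset\neq S_n\cap S^m\subset R_{m+1}$. Therefore
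$$\PP(S_n\neq\emptyset)=\sum_{m\geq 0}\EE[q(S_n\cap S^m)].$$
We sum over $n$ and, for each $m$, condition on $S^m$. If $S^m=U$, then $S_n\cap S^m=U_n$. Hence \eqref{eq:budget} gives
$$\sum_{0\leq n<n_0}\PP(S_n\neq\emptyset)\leq\sum_{m\geq 0}b\,\PP(S^m\neq\emptyset)=b\,N_R(S).$$
For the last assertion, \eqref{eq:onestep} implies $\lambda\,\EE[q(U_n)]\leq\PP(U_n\neq\emptyset,\ U_{n+1}=\emptyset)$. These events are disjoint for different $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $R$ be $X[0,t]$ under $\PP_{\mu'}$. Let the $B_n$ be independent copies of $X[0,T+t]$ under $\PP_\mu$, with $n_0=+\infty$. Lemma~\ref{lem:set} gives \eqref{eq:onestep}, and $\sum_n\PP(S_n\neq\emptyset)=N_\mu(T+t,S)$.
\end{proof}

\section{Covering from the worst starting points}\label{sec:worst}

We now prove the inequalities in Theorem~\ref{thm:worst}. The example is postponed to the Appendix.

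\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The lower bound on $\Tworst(k)$ is trivial. For the upper bound, set
$$t\equiv\lfloor 2\,\Tsame(k)\rfloor\geq 1,\qquad L\equiv 2^{32},\qquad T\equiv Lt.$$
By Markov's inequality, $k$ walks from any common state $v$ cover $E$ by time $t$ with probability at least $1/2$. In particular,
\begin{equation}\label{eq:2k}
N_v(t)\leq 2k\quad\mbox{for all }v\in E.
\end{equation}
Let $X^1,\dots,X^k$ be independent walks from arbitrary states $z_1,\dots,z_k$. We will show:
\begin{equation}\label{eq:goal}
\mbox{\bf Goal: }\ \PP(\tau_k>10\,T)\leq 1/2.
\end{equation}
Since the starting points are arbitrary, the Markov property then gives $\Tworst(k)\leq 20\,T\leq 40L\,\Tsame(k)\leq 2^{38}\,\Tsame(k)$.

For $l\in\{0,1,2,3\}$, consider the window $I_l\equiv\{2lT,\dots,2lT+T-1\}$ and the set
$$E_l\equiv\left\{x\in E:\ \frac1k\sum_{i=1}^k\PP(X^i\mbox{ does not visit $x$ during }I_l)>\frac18\right\}.$$
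There are two cases.

\step{First case: some state $o$ belongs to no $E_l$.} Whenever $X^i$ visits $o$ during $I_l$, record the $t$ steps of $X^i$ that follow its first such visit, and call them a {\em segment}. As $t\leq T$, this segment ends before time $2(l+1)T\leq 8T$. Of the $4k$ pairs $(i,l)$, the expected number that yield no segment is at most $k/2$. So with probability at least $3/4$ there are at least $2k$ segments.

Reveal the walks one after the other, each in chronological order. Every segment begins at a stopping time of this exploration, at which all earlier segments are complete. List the segments in order of appearance, and continue the list with independent $t$-step walks from $o$ once they run out. By the strong Markov property, the list is an iid sequence of $t$-step walks from $o$. Its first $2k$ terms fail to cover $E$ with probability at most $1/4$. This proves \eqref{eq:goal} in the first case.

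\step{Second case: $E=E_0\cup E_1\cup E_2\cup E_3$.} Let $\mathcal C$ be the set of states visited by the $k$ walks up to time $10\,T$. It is enough to prove that, for each $l$,
\begin{equation}\label{eq:goal2}
\PP(E_l\not\subset\mathcal C)\leq 1/8.
\end{equation}
Fix $l$, and let $\mu_i$ be the law of $X^i_{2lT}$. For $x\in E_l$ define
$$D_x\equiv\{i:\PP_{\mu_i}(H_x\geq T)\geq 1/16\},\qquad a_i(x)\equiv\PP_{\mu_i}(H_x\leq 3T).$$
The definition of $E_l$ gives $k/8<|D_x|+k/16$, so $|D_x|\geq k/16$. Let $m_x$ be a median of the numbers $a_i(x)$, $i\in D_x$. Then at least $k/32$ indices in $D_x$ have $a_i(x)\leq m_x$, and at least $k/32$ have $a_i(x)\geq m_x$. For $v\in E$, put
$$S(v)\equiv\{x\in E_l:\ \PP_v(H_x\leq 2t)\leq 64\,m_x/L\}.$$

\begin{claim}\label{claim:random}
There is a random state $V$ such that $\PP(x\in S(V))\geq 2^{-10}$ for every $x\in E_l$.
\end{claim}

\begin{claim}\label{claim:covered}
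For every $v\in E$, we have $\PP(S(v)\not\subset\mathcal C)\leq 2^{19}/L$.
\end{claim}

Assume the claims, and take $V$ independent of $X^1,\dots,X^k$. Condition on these walks. If some $x\in E_l$ is not in $\mathcal C$, then $S(V)$ contains this $x$ with probability at least $2^{-10}$. Hence
$$2^{-10}\,\PP(E_l\not\subset\mathcal C)\leq\PP(S(V)\not\subset\mathcal C)\leq 2^{19}/L,$$
which is \eqref{eq:goal2}.

\step{Proof of Claim~\ref{claim:random}.} Choose an index $i\in\{1,\dots,k\}$ and a time $s\in\{0,\dots,T-1\}$ uniformly and independently. Run a new walk $X$ from $\mu_i$, and set $V\equiv X_s$.

Fix $x\in E_l$ and write $h(v)\equiv\PP_v(H_x\leq 2t)$. With probability at least $1/32$, the index satisfies $i\in D_x$ and $a_i(x)\leq m_x$. Condition on such an index. Then $\PP(H_x>s)\geq 1/16$. On the other hand, the Markov property gives
$$\EE\left[h(V)\,\mathbf 1_{\{H_x>s\}}\right]=\frac1T\sum_{j=0}^{T-1}\PP_{\mu_i}(j<H_x\leq j+2t)\leq\frac{2t}{T}\,a_i(x)\leq\frac{2m_x}{L},$$
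because each value of $H_x$ is counted at most $2t$ times, and $j+2t\leq 3T$. It follows that
$$\PP(H_x>s,\ h(V)>64\,m_x/L)\leq 1/32$$
(if $m_x=0$, this probability is zero). So $x\in S(V)$ with conditional probability at least $1/16-1/32=1/32$, and the claim follows.

\step{Proof of Claim~\ref{claim:covered}.} Put the walks in a uniformly random order $i_1,\dots,i_k$, independent of their trajectories. Let $\sF_n$ be generated by $i_1,\dots,i_n$ and the corresponding walks, and let
$$B_n\equiv X^{i_n}[2lT,\ 2lT+3T+t]\subset\mathcal C,\qquad n_0\equiv\lceil k/64\rceil.$$
Suppose $n<n_0$, so that $n<k/64$. Given $\sF_n$, the set $B_{n+1}$ has the law of $X[0,3T+t]$ under $\PP_{\bar\mu}$, where $\bar\mu$ is the average of the $\mu_i$ over the $k-n$ unused indices. For each $x\in S(v)$, at least $k/64$ unused indices have $a_i(x)\geq m_x$. Therefore
$$\PP_{\bar\mu}(H_x\leq 3T)\geq\frac{m_x}{64}\geq\lambda\,\PP_v(H_x\leq 2t),\qquad\mbox{where }\lambda\equiv 2^{-12}L.$$
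By Lemma~\ref{lem:set}, condition \eqref{eq:onestep} holds for $S=S(v)$, with $R$ equal to $X[0,t]$ under $\PP_v$. If $S\not\subset\mathcal C$, then $S_n\neq\emptyset$ for every $n<n_0$. Thus Lemma~\ref{lem:count} and \eqref{eq:2k} give
$$\PP(S(v)\not\subset\mathcal C)\leq\frac{2k}{\lambda\,n_0}\leq\frac{128}{\lambda}=\frac{2^{19}}{L}.$$
This proves the claim, and with it \eqref{eq:goal}.
\end{proof}

\section{Covering from stationarity}\label{sec:stat}

In this section we prove Theorems~\ref{thm:length} and~\ref{thm:monotone}. We must compare short walks with long ones. One short walk may be unable to cover a set that a long walk covers, so \eqref{eq:onestep} is not available, and we verify \eqref{eq:budget} directly.

Fix $\ell\geq 1$. A {\em short walk} is a path $(X_0,\dots,X_{\ell-1})$ with its law under $\PP_\pi$. Let $B_1,B_2,\dots$ be the ranges of independent short walks, and define $U_n$ as in Section~\ref{sec:count}. For integers $r\geq 1$, put
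$$q_r(U)\equiv\PP_\pi(U\subset X[0,r\ell-1])\quad(U\neq\emptyset),\q_r(\emptyset)\equiv 0.$$

\begin{lemma}\label{lem:glue}
For every irreducible chain, every $U\subset E$ and every $r\geq 1$,
$$\sum_{n\geq 0}\EE[q_r(U_n)]\leq 20\,r^2.$$
\end{lemma}

\begin{proof}
Let $u(x)\equiv\PP_\pi(H_x\leq\ell-1)>0$. For sets, let $u(U)\equiv\min_{x\in U}u(x)$, with $u(\emptyset)\equiv 0$. Define $\Theta_n\equiv\sum_{j\geq n}u(U_j)$, which is finite almost surely. We will show that, for every $U$,
\begin{equation}\label{eq:goalglue}
\mbox{\bf Goal: }\ q_r(U)\leq 2r\,u(U)\,\PP(\Theta_0\leq 10\,r).
\end{equation}
Applying this to $U_n$, conditionally on the first $n$ walks, yields
$$\sum_{n\geq 0}\EE[q_r(U_n)]\leq 2r\,\EE\left[\sum_{n\geq 0}u(U_n)\,\mathbf 1_{\{\Theta_n\leq 10r\}}\right].$$
The sum inside the expectation equals the first $\Theta_n$ that is at most $10\,r$. So \eqref{eq:goalglue} implies the lemma.

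\step{A two-sided walk.} We may assume that $U\neq\emptyset$. Choose $x_*\in U$ with $u(x_*)=u(U)$. Let $\{Y_s\}_{s\in\mathbb Z}$ be the two-sided stationary chain conditioned on $x_*\in Y[0,\ell-1]$, and consider the event
$$\sG\equiv\{U\subset Y[-(r-1)\ell,\ r\ell-1]\}.$$
A walk that covers $U$ during $[0,r\ell-1]$ visits $x_*$ in one of $r$ consecutive blocks of $\ell$ times. Shifting that block to $[0,\ell-1]$, we get
\begin{equation}\label{eq:shift}
q_r(U)\leq r\,u(U)\,\PP(\sG).
\end{equation}
Given $(Y_0,\dots,Y_{\ell-1})$, the future and the past of $Y$ are independent Markov chains. Their transition matrices are $P$ and the time reversal $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$.

\step{Gluing.} Let $\xi^1,\xi^2,\dots$ be independent short walks, independent of $Y$. We modify some of them to obtain walks $Z^1,Z^2,\dots$, whose ranges will be the sets $B_n$. We proceed in stages. Each stage has a {\em target} $y\in U$ that the $Z$-walks built so far have not visited. The stage uses the next walks $\xi^n$, up to and including the first one that visits $y$. Only this last walk is modified.

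\begin{enumerate}
\item The initial stage has target $x_*$. Its last walk is replaced by $(Y_0,\dots,Y_{\ell-1})$. We set a pointer at $s=\ell-1$.

\item Forward stages come next. Let $s'$ be the first time in $(s,r\ell-1]$ at which $Y$ is at a point of $U$ that the $Z$-walks have not yet visited. If there is no such time, the forward stages are over. Otherwise the target is $y=Y_{s'}$. Let $h\in\{0,\dots,\ell-1\}$ be the time at which the last walk of the stage first visits $y$. We keep this walk up to time $h$, and replace its remaining positions by $Y_{s'+1},\dots,Y_{s'+\ell-1-h}$. The pointer moves to $s'+\ell-1-h$, so it advances by at least $\ell-h$.

\item Backward stages are defined in the same way, with both $Y$ and the short walks read in reverse. The pointer starts at $0$, and we look for targets as far back as time $-(r-1)\ell$.
\end{enumerate}
After the last stage we take $Z^n=\xi^n$.

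We check that the $Z^n$ are independent short walks. Reveal $Y$ only as the procedure reads it, and condition on everything revealed just before $\xi^n$ is used. In the initial stage, a walk that visits $x_*$ is replaced by an independent walk conditioned to visit $x_*$, which preserves its law. In a forward stage, $Y$ has been read up to the stopping time $s'$, and its continuation is a $P$-chain from $y$. By the strong Markov property, this is also the law of the part of $\xi^n$ that may be replaced. The same argument applies to backward stages, since a reversed short walk is a stationary $P^*$-chain. In every case the conditional law of $Z^n$ is that of a short walk.

\step{The cost of the stages.} Each point of $U$ that a pointer passes has either been copied into a $Z$-walk or been visited by one earlier. So on $\sG$, the set $U$ is covered when the stages end. On this event $\Theta_0$ equals
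$$\Theta'\equiv\sum_{n\,:\ Z^{n+1}\ \text{belongs to a stage}}u(U_n).$$

We now condition on the whole of $Y$ and use only the randomness of the $\xi^n$. Given the earlier stages, a stage with target $y$ contains a geometric number of walks, with mean $1/u(y)$. Before each of these walks $y$ is still unvisited, so each contributes at most $u(y)$ to $\Theta'$. Thus every stage contributes at most $1$ in conditional expectation.

It remains to count the stages. In a forward stage, $h$ has the law of $H_y$ under $\PP_\pi$ given $H_y\leq\ell-1$. By stationarity,
$$\PP_\pi(H_y=j+1)\leq\PP_\pi(X_1,\dots,X_j\neq y,\ X_{j+1}=y)=\PP_\pi(H_y=j).$$
Hence $\ell-h$ has conditional mean at least $\ell/2$. A forward stage begins only if the pointer has advanced by less than $(r-1)\ell$, so the numbers $\ell-h$ add up to at most $r\ell$ over all forward stages. The expected number of forward stages is therefore at most $2r$. The same holds for backward stages, and we conclude that
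$$\EE[\Theta'\mid Y]\leq 1+4r\leq 5r.$$
Markov's inequality now gives $\PP(\Theta_0\leq 10\,r)\geq\PP(\sG)/2$. Together with \eqref{eq:shift}, this proves \eqref{eq:goalglue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $G$ be geometric on $\{1,2,\dots\}$ with mean $\ell$, independent of a stationary walk $X$, and let $R\equiv X[0,G-1]$. Write $q$ for the function associated with $R$ in Section~\ref{sec:count}.

Put $r\equiv\lceil G/\ell\rceil$. Then $\PP(r>j)=(1-1/\ell)^{j\ell}\leq e^{-j}$, so
$$\EE[r^2]\leq\sum_{j\geq 0}(2j+1)e^{-j}\leq 4.$$
Since $q(U)\leq\sum_j\PP(r=j)\,q_j(U)$, Lemma~\ref{lem:glue} gives \eqref{eq:budget} with $b=80$ and $n_0=+\infty$. By Lemma~\ref{lem:count}, $N_\pi(\ell-1)\leq 80\,N_R(E)$. In the other direction, $\PP(G\geq\ell)\geq 1/e$, so $q\geq q_1/e$. Lemma~\ref{lem:count}, with the roles of the two kinds of walk exchanged, gives $N_R(E)\leq e\,N_\pi(\ell-1)$.

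The chain $K_{1/\ell}$ follows $P$, except that at each step it is reset to $\pi$ with probability $1/\ell$. Started from $\pi$, it is a concatenation of independent walks with ranges distributed as $R$. Let $\kappa$ be its expected cover time from $\pi$. The number of these walks needed to cover $E$ is one more than the number of resets up to the cover time. Wald's identity thus gives $\ell\,N_R(E)=\ell+\kappa$, and so
$$\frac{\ell+\kappa}{e}\leq W(\ell)\leq 80\,(\ell+\kappa).$$
Waiting for the first reset shows that $\kappa\leq\Tcov(K_{1/\ell})\leq\ell+\kappa$. As $2e\leq 6$, the first assertion follows.

For the second assertion, take $\ell=\lceil\Tstat(k)\rceil+1$. Stationary walks have $\PP(\tau_k\geq 2\ell)\leq 1/2$, whence $N_\pi(2\ell-1)\leq 2k$. Lemmas~\ref{lem:count} and~\ref{lem:glue} with $r=2$ give $N_\pi(\ell-1)\leq 80\,N_\pi(2\ell-1)\leq 160\,k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
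For an irreducible matrix $Q$ on $E$ that is reversible with respect to $\pi$, write
$$\sD_Q(f)\equiv\frac12\sum_{x,y}\pi(x)Q(x,y)(f(x)-f(y))^2.$$
The commute time of $Q$ between $x$ and $y$ is the supremum of $(f(x)-f(y))^2/\sD_Q(f)$ over nonconstant $f$. Let $\eta$ be the Gaussian free field of $Q$, the centered Gaussian process that vanishes at one fixed state and for which $\EE[(\eta_x-\eta_y)^2]$ equals this commute time. Ding, Lee and Peres \cite[Theorem 1.9]{DLP} proved that $\Tcov(Q)$ lies between two universal positive multiples of $(\EE[\max_x\eta_x])^2$. By the Sudakov--Fernique inequality, there is therefore a universal $C_0\geq 1$ such that, for two such matrices,
\begin{equation}\label{eq:DLP}
\sD_Q\leq 2\,\sD_{Q'}\quad\Longrightarrow\quad\Tcov(Q')\leq C_0\,\Tcov(Q).
\end{equation}

\step{Changing the length.} We have $\sD_{K_p}=(1-p)\,\sD_P+p\,{\rm Var}_\pi$ and $\sD_P\leq 2\,{\rm Var}_\pi$. So for $p\leq p'$,
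$$\sD_{K_p}\leq(1-p')\,\sD_P+(2p'-p)\,{\rm Var}_\pi\leq 2\,\sD_{K_{p'}}.$$
By \eqref{eq:DLP} and Theorem~\ref{thm:length}, for all $\ell'\leq\ell$,
\begin{equation}\label{eq:work}
W(\ell')\leq 80\,C_0\,(\ell+\Tcov(K_{1/\ell}))\leq C_1\,W(\ell),\qquad C_1\equiv 480\,C_0.
\end{equation}

\step{Changing the number of walks.} From now on all walks are stationary. Let $\theta\equiv\Tstat(j)>0$ and $\ell\equiv\lceil 2\theta\rceil$. Then $\PP(\tau_j\geq\ell)\leq 1/2$, so $W(\ell)\leq 2j\ell$. We split the sum $\Tstat(k)=\sum_{s\geq 1}\PP(\tau_k\geq s)$ at $\ell$.

If $1\leq s\leq\ell$, then \eqref{eq:work} gives $N_\pi(s-1)\leq 2C_1j\ell/s$. A group of
$$\lceil 2N_\pi(s-1)\rceil\leq 3N_\pi(s-1)\leq 6C_1j\ell/s$$
walks covers $E$ by time $s-1$ with probability at least $1/2$. Dividing the $k$ walks into such groups, we find
$$\sum_{s=1}^{\ell}\PP(\tau_k\geq s)\leq\sum_{s\geq 1}2^{\,1-ks/(6C_1j\ell)}\leq\frac{18\,C_1j\ell}{k}\leq 18\,C_1\left(\frac{2j\theta}{k}+1\right).$$
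If $s>\ell$, we use instead $d\equiv\lfloor k/j\rfloor\geq k/(2j)$ groups of $j$ walks. This gives
$$\sum_{s>\ell}\PP(\tau_k\geq s)\leq\sum_{s>\ell}\PP(\tau_j\geq s)^d\leq 2^{1-d}\,\theta\leq\frac{\theta}{d}\leq\frac{2j\theta}{k}.$$
Adding the two bounds, we get $\Tstat(k)\leq(54\,C_1+2)\lceil j\theta/k\rceil$.
\end{proof}

\appendix
\section*{Appendix: distinct starting points can be worse}

Here we prove the second assertion of Theorem~\ref{thm:worst}. The graph has three sets $V_1,V_2,V_3$ of $n$ vertices each, and five more vertices $y,z,c,a,b$. Its edges are as follows.
\begin{itemize}
\item Every vertex of $V_2$ is joined to every vertex of $V_1\cup V_3$.
\item The vertex $c$ is joined to all of $V_3$, and to the two leaves $a$ and $b$.
\item The vertex $y$ is joined to all of $V_1$, and to one vertex of $V_3$.
\item The vertex $z$ is joined to all of $V_1$, and to three vertices of $V_2$.
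\end{itemize}

\begin{proposition}
Fix a sufficiently small $\theta>0$, and let $k=2\lfloor\theta n^3/2\rfloor$. For all large $n$, starting $k/2$ simple random walks at $y$ and $k/2$ at $z$ gives $\EE[\tau_k]>\Tsame(k)$.
\end{proposition}

\begin{proof}
All limits are taken as $n\to\infty$ with $\theta$ fixed. Vertices of $V_2$ have degree $2n+O(1)$, and all other vertices except the leaves have degree $n+O(1)$. From this one checks the following table. A walk started at any vertex in a row hits any prescribed vertex in a column by the time shown, with probability $\Omega(n^{-2})$.
$$\begin{array}{c|ccccccc}
 & y & z & V_1 & V_2 & V_3 & c & a,b\\ \hline
y   & 0&2&1&2&3&2&5\\
z   & 2&0&1&2&3&4&5\\
V_1 & 1&1&2&1&2&3&4\\
V_2 & 2&2&1&2&1&2&3\\
V_3 & 3&3&2&1&2&1&2\\
c   & 4&4&3&2&1&0&1\\
a,b & 3&4&4&3&2&1&2
\end{array}$$
Since $k$ has order $n^3$, a union bound shows that $k$ walks from a common vertex meet all the deadlines in its row with probability $1-o(1)$. In the same way $\PP(\tau_k>5)=o(1)$, uniformly over all starting points. By the Markov property,
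$$\EE[\tau_k]=5-\sum_{s=0}^4\PP(\tau_k\leq s)+o(1)$$
uniformly over all starting points. In particular, a common starting point other than $y$ and $z$ gives $\EE[\tau_k]\leq 4+o(1)$.

From $y$, the only way to reach $a$ within four steps is through the neighbor of $y$ in $V_3$ and then $c$. This takes exactly three steps and has probability $(1+o(1))\,n^{-3}$. From $z$, the only way is through $V_2$, $V_3$ and $c$. This takes exactly four steps and has probability $(\frac32+o(1))\,n^{-3}$. The same holds for $b$, and no walk from $y$ or $z$ visits both leaves within four steps.

Suppose that all walks start in $\{y,z\}$, and that the expected number of them that hit $a$ by time $s\leq 4$ tends to $\alpha\theta$. By inclusion and exclusion, the probability that both leaves are hit by time $s$ tends to
$$g(\alpha)\equiv 1-2e^{-\alpha\theta}+e^{-2\alpha\theta}=(1-e^{-\alpha\theta})^2.$$
We have $\alpha=0$ for $s\leq 2$. At the times $s=3$ and $s=4$, the values of $\alpha$ are $(1,1)$ if all walks start at $y$, $(0,\frac32)$ if all start at $z$, and $(\frac12,\frac54)$ for the even split. According to the table, all vertices other than the leaves are visited with probability $1-o(1)$ by time $3$ from $y$, and by time $4$ from $z$. Hence
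\begin{align*}
\lim\EE_{y,\dots,y}[\tau_k]&=5-2g(1),\\
\lim\EE_{z,\dots,z}[\tau_k]&=5-g(3/2),\\
\liminf\EE_{y,\dots,y,z,\dots,z}[\tau_k]&\geq 5-g(1/2)-g(5/4).
\end{align*}
As $\theta\to 0$, the three amounts subtracted from $5$ are asymptotic to $2\theta^2$, $\frac94\theta^2$ and $\frac{29}{16}\theta^2$. For small $\theta$ the third is strictly the smallest, and it is less than $1$. This finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, C. Avin, M. Kouck\'y, G. Kozma, Z. Lotker and M. R. Tuttle. Many random walks are faster than one. {\em Combin. Probab. Comput.} 20 (2011), 481--502.

\bibitem{BKRU} A. Z. Broder, A. R. Karlin, P. Raghavan and E. Upfal. Trading space for time in undirected $s$-$t$ connectivity. {\em SIAM J. Comput.} 23 (1994), 324--334.

\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. {\em Ann. of Math.} 175 (2012), 1409--1471.

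\bibitem{ER} K. Efremenko and O. Reingold. How well do random walks parallelize? In {\em APPROX-RANDOM 2009}, Lecture Notes in Comput. Sci. 5687, Springer, 2009, 476--489.

\bibitem{ES} R. Els\"asser and T. Sauerwald. Tight bounds for the cover time of multiple random walks. {\em Theoret. Comput. Sci.} 412 (2011), 2623--2641.

\bibitem{HS} J. Hermon and P. Sousi. Covering a graph with independent walks. arXiv:2104.00665.

\bibitem{LW} L. Lov\'asz and P. Winkler. Efficient stopping rules for Markov chains. In {\em Proc. 27th ACM Symposium on Theory of Computing}, 1995, 76--82.

\bibitem{Matthews} P. Matthews. Covering problems for Markov chains. {\em Ann. Probab.} 16 (1988), 1215--1228.

\bibitem{Oliveira} R. I. Oliveira. Mixing and hitting times for finite Markov chains. {\em Electron. J. Probab.} 17 (2012), no.~70.

\bibitem{RSS} N. Rivera, T. Sauerwald and J. Sylvester. Multiple random walks on graphs: mixing few to cover many. {\em Combin. Probab. Comput.} 32 (2023), 594--637.

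\bibitem{Rost} H. Rost. The stopping distributions of a Markov process. {\em Invent. Math.} 14 (1971), 1--16.

\end{thebibliography}
\end{document}
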